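\documentclass[10pt]{article}

\usepackage{hyperref}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\datum}{(\mathbf{c},\mathbf{d},\mathbf{B})}

\title{A short proof of the equality cases in the\\ Anantharam--Jog--Nair inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Aras, Courtade and Zhang determined when the Anantharam--Jog--Nair inequality has extremizers, and described all of them. We give short proofs of both theorems. An exact formula for the deficit shows that extremality is an independence property, and a maximum principle for characteristic functions identifies the laws having that property. No stochastic calculus, tempered distributions or central limit theorem is needed.
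\end{abstract}

\section{Preliminaries}

Our notation mostly follows \cite{ACZ}. A Euclidean space $E$ is a real inner product space of finite dimension, $\gamma_E$ is its standard Gaussian measure, and $\Pi_V$ is the orthogonal projection onto a subspace $V$. We write $h$ for Shannon entropy with respect to Lebesgue measure, with $h=-\infty$ for laws without a density. The notation $X\in\mathcal{P}(E)$ indicates that the $E$-valued random vector $X$ has finite entropy and finite second moments. This class is preserved by surjective linear maps, because entropy is subadditive and is bounded above in terms of second moments. A Gaussian vector is {\bf isotropic} if its covariance is a multiple of the identity.

Fix Euclidean spaces $E_1,\dots,E_k$ and $E^1,\dots,E^m$, and let $E_0=\oplus_{i=1}^k E_i$, with coordinate maps $\pi_{E_i}:E_0\to E_i$. A {\bf datum} $\datum$ consists of positive numbers $(c_i)_{i=1}^k$, $(d_j)_{j=1}^m$ and linear maps $B_j:E_0\to E^j$, $1\le j\le m$. We call $X=(X_1,\dots,X_k)$ {\bf admissible} if the $X_i\in\mathcal{P}(E_i)$ are independent.

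\begin{definition}
A subspace of the form $T=\oplus_{i=1}^k T_i$, with $T_i\subset E_i$, is called {\bf product-form}. It is {\bf critical} if, in addition,
$$
\sum_{i=1}^k c_i\dim(\pi_{E_i}T)=\sum_{j=1}^m d_j\dim(B_jT).
$$
\end{definition}

\begin{definition}
A datum {\bf equivalent} to $\datum$ is one obtained by replacing each $B_j$ with $A_j^{-1}B_jC^{-1}$, where $A_j:E^j\to E^j$ and $C=\diag(C_1,\dots,C_k):E_0\to E_0$ are invertible linear maps.
\end{definition}

The last definition uses terminology from \cite{Courtade24}.

\begin{definition}
A random vector $X$ in $E_0$ {\bf splits} along a subspace $V$ if $\Pi_VX$ and $\Pi_{V^\perp}X$ are independent. Equivalently, its characteristic function $\varphi_X$ satisfies
\begin{align}
\varphi_X(\xi)=\varphi_X(\Pi_V\xi)\,\varphi_X(\Pi_{V^\perp}\xi),\qquad \xi\in E_0. \label{eq:split}
\end{align}
\end{definition}

Two immediate consequences will be used. First, a sum of independent vectors that split along $V$ also splits along $V$. Second, if $X$ has finite second moments and splits along $V$, then $\Cov(X)$ commutes with $\Pi_V$; for Gaussian $X$ the converse holds as well.

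\section{The Anantharam--Jog--Nair inequality}

For admissible $X$, put
$$
\Phi(X):=\sum_{i=1}^k c_i h(X_i)-\sum_{j=1}^m d_j h(B_jX),
$$
and let $C_g\datum$ be the supremum of $\Phi$ over admissible Gaussian vectors. The following result of Anantharam, Jog and Nair (AJN) contains both the Shannon--Stam inequality and the entropic Brascamp--Lieb inequalities. We omit their full criterion for finiteness of $C_g$, which we do not need.

\begin{theorem}[AJN inequality \cite{AJN}]\label{thm:AJN}
Every admissible $X$ satisfies
\begin{align}
\Phi(X)\le C_g\datum. \label{eq:AJN}
\end{align}
If $C_g\datum<\infty$, then the following scaling condition holds:
\begin{align}
\sum_{i=1}^k c_i\dim(E_i)=\sum_{j=1}^m d_j\dim(E^j). \label{eq:scaling}
\end{align}
\end{theorem}

An {\bf extremizer} is an admissible $X$ with $\Phi(X)=C_g\datum<\infty$. Aras, Courtade and Zhang \cite{ACZ} determined which data have extremizers and then characterized the extremizers, extending results of Bennett, Carbery, Christ and Tao \cite{BCCT} and of Valdimarsson \cite{Valdimarsson} for the Brascamp--Lieb inequalities. We reprove their two theorems in full, in Sections \ref{sec:geom} and \ref{sec:ext} respectively. Apart from textbook facts, we use only the relation between mutual information and mean-square error recalled in Appendix \ref{sec:mmse}, and Theorem \ref{thm:AJN}. The latter is not needed for the characterization of extremizers.

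The plan can be seen in the simplest instance of \eqref{eq:AJN}, namely
$$
\tfrac12h(X_1)+\tfrac12h(X_2)\le h\big((X_1+X_2)/\sqrt2\big).
$$
Equality holds exactly when $X_1+X_2$ and $X_1-X_2$ are independent, and the Kac--Bernstein theorem \cite{Kac,Bernstein} then makes $X_1$ and $X_2$ Gaussian. In general, we show that after a linear change of variables the extremizers are the vectors that split along a certain finite family of subspaces (Corollary \ref{cor:split}). We then show that such a vector is determined in law by its mean, its covariance and certain of its marginals (Lemma \ref{lem:unique}). To identify an extremizer, it is therefore enough to exhibit one vector of the expected form that matches it in these respects.

The proof in \cite{ACZ} first regularizes an extremizer, using closure of extremizers under convolution. It then analyzes the F\"ollmer process by It\^o calculus and a matrix inequality, following \cite{Lehec,EM}, and concludes with growth estimates and Valdimarsson's argument on supports of tempered distributions. The two steps above replace all of this. In the extremizability theorem, a second-derivative test replaces the doubling argument and the entropic central limit theorem.

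Several of our ingredients are borrowed. Proposition \ref{prop:deficit} adapts Verd\'u and Guo's proof of the Shannon--Stam inequality \cite{VerduGuo}; for that inequality, the deficit formula was written down and applied to the equality case by Dytso, Bustin, Poor and Shamai \cite{DBPS}. Closely related Fisher information arguments appear in \cite{Carlen,CLL,CCE}. The laws that split along a family of subspaces were characterized by Courtade \cite{Courtade24}, without moment assumptions, as a probabilistic counterpart of Valdimarsson's theorem. We do not invoke that result: Section \ref{sec:proof} contains a direct proof of the finite-variance case, which is the one required. The ratio maximized there is the one defining the Fourier metric of Gabetta, Toscani and Wennberg \cite{GTW}. Finally, linearizing an entropy inequality to obtain a variance inequality is a standard device, applied to Brascamp--Lieb-type inequalities in \cite{Courtade24}.

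\section{Extremizability and Geometricity}\label{sec:geom}

A datum is {\bf extremizable} if it has an extremizer, and {\bf Gaussian-extremizable} if it has a Gaussian one. The normal form for such data was identified in \cite{ACZ}.

\begin{definition}
We call $\datum$ {\bf AJN-geometric} when $B_jB_j^T=\id_{E^j}$ for all $j$, and
\begin{align}
\sum_{j=1}^m d_j\,\pi_{E_i}B_j^TB_j\pi_{E_i}^T=c_i\id_{E_i},\qquad 1\le i\le k. \label{eq:geom}
\end{align}
\end{definition}

Summing the traces of \eqref{eq:geom} over $i$ shows that such data satisfy \eqref{eq:scaling}. Their deficit can be computed exactly.

\begin{proposition}\label{prop:deficit}
Let $\datum$ be AJN-geometric and let $X$ be admissible. Put $Y_s:=\sqrt{s}X+Z$, where $Z\sim\gamma_{E_0}$ is independent of $X$. Then
\begin{align}
-\Phi(X)=\frac12\int_0^\infty\sum_{j=1}^m d_j\,\EE\big|\EE[B_jX\mid Y_s]-\EE[B_jX\mid B_jY_s]\big|^2\,ds. \label{eq:deficit}
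\end{align}
In particular, \eqref{eq:AJN} holds with $C_g\datum=0$, and $X\sim\gamma_{E_0}$ is an extremizer.
\end{proposition}

\begin{proof}
We use the notation of Appendix \ref{sec:mmse}. Fix $s>0$ and let $R:=X-\EE[X\mid Y_s]$. The pairs $(X_i,\pi_{E_i}Y_s)$, $1\le i\le k$, are independent. Hence the blocks $\pi_{E_i}R=X_i-\EE[X_i\mid\pi_{E_i}Y_s]$ are independent and centered, and \eqref{eq:geom} gives
$$
\sum_{j=1}^m d_j\,\EE|B_jR|^2=\sum_{i=1}^k\sum_{j=1}^m d_j\,\EE|B_j\pi_{E_i}^T\pi_{E_i}R|^2=\sum_{i=1}^k c_i\mmse(X_i,s).
$$
Since $B_jZ\sim\gamma_{E^j}$, the Pythagorean theorem for conditional expectations gives
$$
\mmse(B_jX,s)=\EE|B_jR|^2+\EE\big|\EE[B_jX\mid Y_s]-\EE[B_jX\mid B_jY_s]\big|^2.
$$
So the integrand in \eqref{eq:deficit} equals $\sum_j d_j\mmse(B_jX,s)-\sum_i c_i\mmse(X_i,s)$. Now apply \eqref{eq:entropy} to each $B_jX$ and each $X_i$. The logarithmic terms cancel by \eqref{eq:scaling}, leaving \eqref{eq:deficit}.

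Thus $\Phi\le0$. For $X\sim\gamma_{E_0}$ we have $B_jX\sim\gamma_{E^j}$, so $\Phi(X)=0$ by \eqref{eq:scaling}.
\end{proof}

For an AJN-geometric datum, the maps $\pi_{E_i}^T$ and $B_j^T$ are isometric embeddings. We use them to view all $E_i$ and $E^j$ as subspaces of $E_0$, so that $\Pi_{E_i}=\pi_{E_i}^T\pi_{E_i}$ and $\Pi_{E^j}=B_j^TB_j$. Write
$$
\mathcal{V}:=\{E_1,\dots,E_k,E^1,\dots,E^m\}.
$$

\begin{corollary}\label{cor:split}
For an AJN-geometric datum, an admissible $X$ is an extremizer if and only if it splits along every $V\in\mathcal{V}$.
\end{corollary}

\begin{proof}
Admissible vectors always split along the $E_i$. If $X$ splits along $E^j$, then $(B_jX,B_jY_s)$ is independent of $Y_s-\Pi_{E^j}Y_s$, so the $j$th term in \eqref{eq:deficit} vanishes. This proves the ``if'' part.

Conversely, let $\Phi(X)=0$. Then the integrand in \eqref{eq:deficit} vanishes at some $s>0$. Fix $j$, and let $p$ and $q$ be the densities of $Y_s$ and $B_jY_s$, which are smooth and positive. By \eqref{eq:score}, the identity $\EE[B_jX\mid Y_s]=\EE[B_jX\mid B_jY_s]$ says that
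$$
B_j\nabla\log p(y)=(\nabla\log q)(B_jy)
$$
for almost every $y$, hence for every $y$ by continuity. In other words, $p(y)/q(B_jy)$ is constant in the directions of $E^j$. So $p$ factorizes, and $Y_s$ splits along $E^j$. Since $\varphi_{Y_s}(\xi)=\varphi_X(\sqrt{s}\,\xi)e^{-|\xi|^2/2}$, dividing \eqref{eq:split} by the Gaussian factor shows that $X$ splits along $E^j$.
\end{proof}

We can now prove the first theorem of \cite{ACZ}.

\begin{theorem}[\cite{ACZ}]\label{thm:extremizable}
For any datum $\datum$, each of the following statements implies the others.
\begin{enumerate}[(i)]
\item The datum is extremizable.
\item The datum is Gaussian-extremizable.
\item For some positive definite $\Sigma=\diag(\Sigma_1,\dots,\Sigma_k)$, all $B_j\Sigma B_j^T$ are invertible and
\begin{align}
\sum_{j=1}^m d_j\,\pi_{E_i}B_j^T(B_j\Sigma B_j^T)^{-1}B_j\pi_{E_i}^T=c_i\Sigma_i^{-1},\qquad 1\le i\le k. \label{eq:fixed}
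\end{align}
\item Some equivalent datum is AJN-geometric.
\end{enumerate}
Moreover, the covariance of any extremizer solves \eqref{eq:fixed}, and $N(0,\Sigma)$ is an extremizer for any $\Sigma$ as in (iii).
\end{theorem}

\begin{proof}
Passing to an equivalent datum and replacing $X$ by $CX$ changes $\Phi$ by an additive constant. So $X\mapsto CX$ is a bijection between the two sets of extremizers. With Proposition \ref{prop:deficit}, this gives $(iv)\Rightarrow(ii)$, and $(ii)\Rightarrow(i)$ is trivial.

\smallskip
\noindent$(iii)\Rightarrow(iv)$: When the $B_j$ are surjective, each positive definite block-diagonal $\Sigma$ defines an equivalent datum
\begin{align}
B_j':=(B_j\Sigma B_j^T)^{-1/2}B_j\Sigma^{1/2},\qquad\text{for which}\quad B_j'B_j'^T=\id_{E^j}. \label{eq:normalize}
\end{align}
Multiplying \eqref{eq:fixed} on both sides by $\Sigma_i^{1/2}$ shows that it is equivalent to \eqref{eq:geom} for $\mathbf{B}'$. In that case $\gamma_{E_0}$ is an extremizer for $\mathbf{B}'$, and so $N(0,\Sigma)$ is one for $\mathbf{B}$.

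\smallskip
\noindent$(i)\Rightarrow(iii)$: Let $X$ be an extremizer. Its covariance $\Sigma$ is block-diagonal and positive definite, and each $B_j$ is surjective because $\Phi(X)<\infty$. By \eqref{eq:normalize} and a translation, we may assume that $X$ is centered, $\Cov(X)=\id_{E_0}$ and $B_jB_j^T=\id_{E^j}$. Our task is then to prove \eqref{eq:geom}.

If $U\in\mathcal{P}(E)$ has density $p$, and $g$ is bounded with $\EE g(U)=0$, then Taylor expansion of $(1+x)\log(1+x)$ gives
$$
h\big((1+\epsilon g)p\big)=h(p)-\epsilon\,\EE[g(U)\log p(U)]-\frac{\epsilon^2}{2}\,\EE[g(U)^2]+O(\epsilon^3).
$$
Fix $i$ and a bounded measurable $f$ with $\EE f(X_i)=0$. Multiplying the density of $X_i$ by $1+\epsilon f$ preserves admissibility for small $|\epsilon|$. It multiplies the density of $B_jX$ by $1+\epsilon f_j$, where $f_j(B_jX)=\EE[f(X_i)\mid B_jX]$. By Theorem \ref{thm:AJN}, $\Phi$ is maximal at $\epsilon=0$, so the coefficient of $\epsilon^2$ in its expansion is nonpositive. Therefore
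$$
c_i\,\EE[f(X_i)^2]\ \ge\ \sum_{j=1}^m d_j\,\EE[f_j(B_jX)^2]\ \ge\ \sum_{j=1}^m d_j\,\big|\EE[f(X_i)B_jX]\big|^2.
$$
The second step is Bessel's inequality, as the coordinates of $B_jX$ are orthonormal in $L^2$. The outer terms are continuous in $f$ for the $L^2$ norm, so we may take $f(x)=a^Tx$ with $a\in E_i$. This yields $c_i|a|^2\ge\sum_j d_j|B_j\pi_{E_i}^Ta|^2$. Hence the $k$ operators
$$
c_i\id_{E_i}-\sum_{j=1}^m d_j\,\pi_{E_i}B_j^TB_j\pi_{E_i}^T,\qquad 1\le i\le k,
$$
are positive semidefinite. Their traces sum to zero by \eqref{eq:scaling}, so they all vanish.
\end{proof}

\section{Characterization of extremizers}\label{sec:ext}

By Theorem \ref{thm:extremizable} and the first paragraph of its proof, only AJN-geometric data remain to be considered. We fix one for the rest of this section.

Following \cite{Valdimarsson,ACZ}, the {\bf independent subspaces} are the nonzero intersections $E_i\cap V_1\cap\dots\cap V_m$, where $1\le i\le k$ and $V_j\in\{E^j,(E^j)^\perp\}$. They are mutually orthogonal. List those contained in $E_i$ as $K^i_1,\dots,K^i_{n_i}$, and define $K^i_0$ and the {\bf dependent subspace} $K_{dep}$ by the orthogonal sums
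$$
E_i=K_0^i\oplus K_1^i\oplus\dots\oplus K^i_{n_i},\qquad K_{dep}=\oplus_{i=1}^kK_0^i.
$$
A {\bf critical decomposition} expresses $K_{dep}$ as an orthogonal sum of critical subspaces. The main theorem of \cite{ACZ} reads as follows, with (ii) vacuous when $K_{dep}=\{0\}$.

\begin{theorem}[\cite{ACZ}]\label{thm:main}
For an AJN-geometric datum, an admissible $X$ is an extremizer if and only if both of the following hold.
\begin{enumerate}[(i)]
\item For every $i$, the vectors $\Pi_{K^i_\ell}X$, $0\le\ell\le n_i$, are independent.
\item For some critical decomposition $K_{dep}=\oplus_{\ell=1}^nK^\ell_{dep}$, the vectors $\Pi_{K_{dep}^\ell}X$, $1\le\ell\le n$, are independent, and each is an isotropic Gaussian on $K_{dep}^\ell$.
\end{enumerate}
\end{theorem}

\begin{example}
The Shannon--Stam inequality has $E_1=E_2=\mathbb{R}^n$ and $E^1=\{(\sqrt{\lambda}\,v,\sqrt{1-\lambda}\,v):v\in\mathbb{R}^n\}$, with $0<\lambda<1$. Neither $E^1$ nor its orthogonal complement meets $E_1\cup E_2$ outside the origin, so $K_{dep}=E_0$ and all extremizers are Gaussian. A Gaussian with covariance $\diag(\Sigma_1,\Sigma_2)$ splits along $E^1$ exactly when $\Sigma_1=\Sigma_2$. This recovers the classical equality condition.
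\end{example}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $\mathcal{K}$ be the set of independent subspaces. A nonzero vector cannot be orthogonal to every $E_i$, so for $\xi\neq0$ the definition gives
\begin{align}
\xi\in K\text{ for some }K\in\mathcal{K}\quad\Longleftrightarrow\quad \xi\in V\cup V^\perp\text{ for every }V\in\mathcal{V}. \label{eq:joint}
\end{align}
For $V\in\mathcal{V}$, the projection $\Pi_V$ acts on each $K\in\mathcal{K}$ as zero or as the identity. It therefore commutes with each $\Pi_K$, and with $\Pi_{K_{dep}}=\id_{E_0}-\sum_{K\in\mathcal{K}}\Pi_K$.

The first lemma translates criticality into commutation. The trace computation is that of \cite[Lemma 7.12]{BCCT}, also used in \cite{ACZ}.

\begin{lemma}\label{lem:critical}
A subspace $T\subset E_0$ is critical if and only if $\Pi_T$ commutes with $\Pi_V$ for every $V\in\mathcal{V}$. In particular, $K_{dep}$ is critical.
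\end{lemma}

\begin{proof}
Being product-form means that $\Pi_T$ commutes with every $\Pi_{E_i}$, so assume this. Then $\Pi_T$ is block-diagonal, and \eqref{eq:geom} gives
$$
\sum_{i=1}^k c_i\dim(\pi_{E_i}T)=\sum_{j=1}^m d_j\Tr(M_j),\qquad M_j:=\Pi_{E^j}\Pi_T\Pi_{E^j}.
$$
The symmetric operator $M_j$ has eigenvalues in $[0,1]$ and rank $\dim(B_jT)$. Hence $T$ is critical exactly when $M_j=M_j^2$ for all $j$. Finally, $M_j-M_j^2=N_j^TN_j$ with $N_j:=(\id_{E_0}-\Pi_{E^j})\Pi_T\Pi_{E^j}$, and $N_j=0$ exactly when $\Pi_T$ commutes with $\Pi_{E^j}$.
\end{proof}

The second lemma is the source of all the rigidity in Theorem \ref{thm:main}.

\begin{lemma}\label{lem:unique}
Let $X$ and $X'$ be random vectors in $E_0$ with finite second moments, both splitting along every $V\in\mathcal{V}$. Suppose they have the same mean and covariance, and that $\Pi_KX$ and $\Pi_KX'$ have the same law for every $K\in\mathcal{K}$. Then $X$ and $X'$ have the same law.
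\end{lemma}

\begin{proof}
Define $r(0):=0$ and
$$
r(\xi):=\frac{|\varphi_X(\xi)-\varphi_{X'}(\xi)|}{|\xi|^2},\qquad\xi\ne0.
$$
This function is continuous, including at the origin, because the first two moments agree. It tends to zero at infinity, and it vanishes on every $K\in\mathcal{K}$.

Suppose $M:=\max r>0$. Choose a point $\xi$ of \emph{smallest norm} in the compact set $\{r=M\}$. It is nonzero and lies in no independent subspace. By \eqref{eq:joint}, there is $V\in\mathcal{V}$ for which $u:=\Pi_V\xi$ and $v:=\Pi_{V^\perp}\xi$ are both nonzero. Both are then shorter than $\xi$, so $r(u)<M$ and $r(v)<M$. Characteristic functions have modulus at most one, so \eqref{eq:split} gives
$$
M|\xi|^2=|\varphi_X(u)\varphi_X(v)-\varphi_{X'}(u)\varphi_{X'}(v)|\le r(u)|u|^2+r(v)|v|^2<M|\xi|^2.
$$
This contradiction shows that $r\equiv0$.
\end{proof}

Both directions of the theorem concern sums of independent vectors of the form
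\begin{align}
G+\sum_{K\in\mathcal{K}}W_K, \label{eq:model}
\end{align}
where $W_K$ takes values in $K$, and $G$ is a Gaussian vector in $K_{dep}$ whose covariance commutes with $\Pi_V$ for all $V\in\mathcal{V}$. Any such sum splits along every $V\in\mathcal{V}$, because each summand does. Indeed, $W_K$ takes its values in $V$ or in $V^\perp$, and $G$ splits by the assumption on its covariance.

\begin{proof}[Sufficiency of (i) and (ii)]
By (i) and the independence of the $X_i$, the vectors $G:=\Pi_{K_{dep}}X$ and $W_K:=\Pi_KX$, $K\in\mathcal{K}$, are independent. By (ii), $G$ is Gaussian with covariance of the form $\sum_\ell\sigma_\ell^2\Pi_{K^\ell_{dep}}$, which commutes with each $\Pi_V$ by Lemma \ref{lem:critical}. So $X$ has the form \eqref{eq:model}, and it is an extremizer by Corollary \ref{cor:split}.
\end{proof}

\begin{proof}[Necessity of (i) and (ii)]
Let $X$ be an extremizer. By Corollary \ref{cor:split} it splits along every $V\in\mathcal{V}$, so $\Sigma:=\Cov(X)$ preserves each $V$ and each $V^\perp$. It follows that $\Sigma$ preserves each $K\in\mathcal{K}$ and, being symmetric, preserves $K_{dep}$.

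Take independent vectors $G$ and $(W_K)_{K\in\mathcal{K}}$, where $W_K$ has the law of $\Pi_KX$, and $G$ is Gaussian with the mean and covariance of $\Pi_{K_{dep}}X$. Let $X'$ be their sum. Since $\Cov(G)=\Sigma\Pi_{K_{dep}}$ commutes with each $\Pi_V$, the vector $X'$ has the form \eqref{eq:model} and splits along every $V\in\mathcal{V}$. It has the same mean as $X$, and
$$
\Cov(X')=\Sigma\Pi_{K_{dep}}+\sum_{K\in\mathcal{K}}\Sigma\Pi_K=\Sigma.
$$
By Lemma \ref{lem:unique}, $X$ has the law of $X'$.

Thus $\Pi_{K_{dep}}X$ and the $\Pi_KX$, $K\in\mathcal{K}$, are independent. This gives (i), since $\Pi_{K_0^i}X$ is a function of $\Pi_{K_{dep}}X$. For (ii), let $K_{dep}^1,\dots,K_{dep}^n$ be the eigenspaces of the restriction of $\Sigma$ to $K_{dep}$. Each is preserved by every $\Pi_V$, $V\in\mathcal{V}$, and so is critical by Lemma \ref{lem:critical}. The components of the Gaussian vector $\Pi_{K_{dep}}X$ in these eigenspaces are isotropic and uncorrelated, hence independent.
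\end{proof}

\appendix

\section{Entropy and mean-square error}\label{sec:mmse}

This appendix records the two standard formulas used in Section \ref{sec:geom}. Let $U\in\mathcal{P}(E)$, let $Z\sim\gamma_E$ be independent of $U$, and define
$$
\mmse(U,s):=\EE\big|U-\EE[U\mid\sqrt{s}U+Z]\big|^2,\qquad s\geq 0.
$$
Guo, Shamai and Verd\'u \cite[Theorem 2]{GSV} proved the following version of de Bruijn's identity, valid whenever $\EE|U|^2<\infty$:
$$
\frac{d}{ds}\,I(U;\sqrt{s}U+Z)=\frac12\mmse(U,s).
$$
Here $I$ denotes mutual information. It vanishes at $s=0$, and at $s=t>0$ it equals $h(U+Z/\sqrt{t})-h(Z/\sqrt{t})$. Moreover, $h(U+Z/\sqrt{t})\to h(U)$ as $t\to\infty$. Indeed, adding independent noise cannot decrease entropy. In the other direction, $\limsup_{t\to\infty} h(U+Z/\sqrt t)\le h(U)$, because the second moments converge and relative entropy with respect to $\gamma_E$ is weakly lower semicontinuous. Integrating the identity therefore gives
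\begin{align}
h(U)=\lim_{t\to\infty}\left(\frac{\dim(E)}{2}\log\frac{2\pi e}{t}+\frac12\int_0^t\mmse(U,s)\,ds\right). \label{eq:entropy}
\end{align}

Next, $\sqrt{s}U+Z$ has the smooth positive density $p(y)=(2\pi)^{-\dim(E)/2}\,\EE\, e^{-|y-\sqrt{s}U|^2/2}$. Differentiating under the expectation and applying Bayes' rule yields Tweedie's formula,
\begin{align}
\nabla\log p(y)=\sqrt{s}\,\EE[U\mid\sqrt{s}U+Z=y]-y. \label{eq:score}
\end{align}

\end{document}
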